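\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{clm}{Claim}
\renewcommand{\theclm}{\Alph{clm}}

\newcommand{\gL}{\gamma_L}
\newcommand{\gt}{\gamma_t}
\newcommand{\gLT}{\gamma_t^L}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\smallqed}{{\tiny ($\Box$)}}
\newenvironment{unnumbered}[1]{\trivlist
\item [\hskip \labelsep {\bf #1}]\ignorespaces\it}{\endtrivlist}

\begin{document}

\title{Location-Total Domination in Twin-Free Graphs:\\ a Proof of the Two-Thirds Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $D$ of vertices in a graph $G$ is a locating-total dominating set if each vertex of $G$ has a neighbor in $D$ and no two vertices outside $D$ have the same neighbors in $D$. The least size of such a set is denoted $\gLT(G)$. Two vertices are twins if their open or their closed neighborhoods coincide. Foucaud and Henning [Electron. J. Combin. 23(3) (2016), P3.9] conjectured that $\gLT(G)\le \frac{2}{3}n$ whenever $G$ has order $n$ and has neither twins nor isolated vertices, and they proved the bound $\frac34 n$. We prove their conjecture. We also show that a connected graph attains the bound only if it is the $6$-cycle or a $2$-corona. By the same method, every twin-free digraph of order $n$ has a locating-dominating set of size at most $\frac{2n+1}{3}$. This is best possible, and improves the bound $\frac45 n+1$ of Foucaud, Heydarshahi and Parreau.
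\end{abstract}

{\small \textbf{AMS subject classification: 05C69, 05C20}}

\section{Introduction}

A set $D$ of vertices in a graph $G$ is \emph{dominating} if each vertex outside $D$ has a neighbor in $D$, and \emph{total dominating} if each vertex of $G$ has one. It is \emph{locating} if no two vertices outside $D$ have the same neighbors in $D$. The \emph{total domination number} $\gt(G)$ is the least size of a total dominating set. The \emph{location-domination number} $\gL(G)$, due to Slater~\cite{Slater}, is the least size of a set that is locating and dominating. This paper is mainly concerned with the \emph{location-total domination number} $\gLT(G)$, due to Haynes, Henning and Howard~\cite{HHH}, which is the least size of a set that is locating and total dominating.

Domination theory has two basic bounds in terms of the order $n$. A graph without isolated vertices has a dominating set of size at most $\frac n2$ (Ore~\cite{Ore}), and a connected graph with $n\ge3$ has a total dominating set of size at most $\frac23 n$ (Cockayne, Dawes and Hedetniemi~\cite{CDH}). Complete graphs show that both bounds fail once location is required. The visible obstruction is the presence of \emph{twins}, two vertices with equal open or equal closed neighborhoods, since a locating set must contain one of them. Two conjectures assert that there is no other obstruction. The first was stated by Foucaud and Henning~\cite{cubic}, strengthening a conjecture of Garijo, Gonz\'alez and M\'arquez~\cite{GGM}.

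\begin{conj}[\cite{cubic,GGM}]\label{conj:half}
If $G$ has order $n$ and has neither twins nor isolated vertices, then $\gL(G)\le \frac n2$.
\end{conj}

Conjecture~\ref{conj:half} was proved for cubic graphs in~\cite{cubic} and for subcubic graphs in~\cite{CHL}, and Bousquet et al.~\cite{BCFJM} obtained the general bound $\lceil \frac58 n\rceil$. The second conjecture, also due to Foucaud and Henning, is known as the \emph{two-thirds conjecture}.

\begin{conj}[\cite{FH}]\label{conj}
If $G$ has order $n$ and has neither twins nor isolated vertices, then $\gLT(G)\le \frac23 n$.
\end{conj}

As noted in~\cite{FH}, the matching and vertex cover techniques that settle special cases of Conjecture~\ref{conj:half} do not seem to apply to Conjecture~\ref{conj}. The main earlier results on the latter are collected below.

\begin{unnumbered}{Theorem (\cite{CFHHW,FH,line,HL})}
Let $G$ be a twin-free graph of order $n$ without isolated vertices. Then $\gLT(G)\le\frac34 n$ {\rm (\cite{FH})}. Moreover, $\gLT(G)\le\frac23 n$ in each of the following cases.\\
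\hspace*{0.1cm} {\rm (a) (\cite{HL})} $G$ is cubic and claw-free.\\
\hspace*{0.1cm} {\rm (b) (\cite{FH})} $G$ contains no cycle of length~$4$.\\
\hspace*{0.1cm} {\rm (c) (\cite{line})} $G$ is the line graph of some graph.\\
\hspace*{0.1cm} {\rm (d) (\cite{CFHHW})} $G$ is a cobipartite, split, block or subcubic graph.
\end{unnumbered}

Our main result is that Conjecture~\ref{conj} holds for all graphs.

\begin{thm}\label{thm:main}
If $G$ is a twin-free graph of order $n$ without isolated vertices, then $\gLT(G)\le\frac23 n$.
\end{thm}

The proof finds a set of this size in polynomial time. It also allows us to determine all extremal graphs, which was done in~\cite{FH} for graphs without $4$-cycles. The \emph{$2$-corona} of a graph $H$ is obtained by attaching a pendant path with two new vertices to each vertex of $H$.

\begin{thm}\label{thm:extremal}
A connected twin-free graph $G$ of order $n\ge2$ satisfies $\gLT(G)=\frac23 n$ if and only if $G$ is the $6$-cycle or the $2$-corona of a connected graph of order at least~$2$.
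\end{thm}

By a theorem of Brigham, Carrington and Vitray~\cite{BCV}, these are exactly the connected twin-free graphs with $\gt(G)=\frac23n$. Thus location creates no new extremal graphs, even though there are twin-free split graphs of arbitrarily large order with $\gLT(G)=\frac23n-1$~\cite{CFHHW}.

Our method also answers the directed version of the question behind Conjecture~\ref{conj:half}. In a digraph, domination, location and twins are defined using in-neighborhoods. Foucaud, Heydarshahi and Parreau~\cite{FHP} proved that a twin-free digraph satisfies $\gL(G)\le\frac45n+1$, and $\gL(G)\le\frac45 n$ if it has no source. Their examples show that the coefficient cannot be lowered below $\frac23$; see also~\cite{BBLP} for special classes of digraphs. We close this gap.

\begin{thm}\label{thm:digraph}
If $G$ is a twin-free digraph of order $n$, then $\gL(G)\le\frac{2n+1}{3}$. If moreover $G$ has no source, then $\gL(G)\le\frac23 n$. Each bound is attained for infinitely many $n$.
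\end{thm}

Section~\ref{sec:def} fixes the notation. Theorems~\ref{thm:main} and~\ref{thm:extremal} are proved in Section~\ref{sec:main}, where we also show that minimum degree~$3$ does not force $\gLT(G)\le\frac n2$ in twin-free graphs. Theorem~\ref{thm:digraph} is proved in Section~\ref{sec:digraph}.

Our starting point is an idea of Garijo et al.~\cite{GGM}, developed in~\cite{FH,FHLS,FHP}. One partitions the vertices outside a set $S$ according to their neighbors in $S$, and compares two locating sets built from this partition. In those papers both locating sets contain $S$. A total dominating set $S$ may be twice as large as the number of parts, and this leads to the coefficient $\frac34$. We instead choose $S$ to maximize the number of parts (a related quantity is maximized in~\cite{BCFJM}), and use a theorem of Bondy~\cite{Bondy} to find a small subset of $S$ that still distinguishes the parts. The main new step is an exchange argument showing that all the other vertices of $S$ can be discarded at once.

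\section{Definitions and notation}\label{sec:def}

Graphs are finite and simple. We write $V$ and $E$ for the vertex set and edge set of a graph $G$, and $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex $v$. The subgraph induced by $S\subseteq V$ is $G[S]$. We abbreviate $S\cup\{v\}$ to $S+v$ and $S\setminus\{v\}$ to $S-v$, and we put $[k]=\{1,\dots,k\}$. A total dominating set is called a \emph{TD-set}, and a TD-set that is locating is called an \emph{LTD-set}.

A vertex $w$ \emph{separates} two vertices $u$ and $v$ if $w\notin\{u,v\}$ and $w$ is adjacent to exactly one of them. A set separates $u$ and $v$ if one of its vertices does. Two distinct vertices are twins precisely when no vertex separates them, and a graph without twins is \emph{twin-free}. A set is locating precisely when it separates every two vertices outside it. In particular, every superset of a locating set is locating.

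For $S\subseteq V$, the \emph{$S$-trace} of a vertex $v\notin S$ is the set $N(v)\cap S$. An \emph{$S$-class} is a maximal nonempty set of vertices outside $S$ having the same $S$-trace. The number of $S$-classes is denoted by $k(S)$.

Digraphs have no loops and no parallel arcs, but they may have two opposite arcs. The set of in-neighbors of $v$ is $N^-(v)$, and $v$ is a \emph{source} if this set is empty. Distinct vertices $u$ and $v$ of a digraph are \emph{twins} if $N^-(u)=N^-(v)$ or $N^-(u)+u=N^-(v)+v$. A set $D$ is \emph{locating-dominating} if the sets $N^-(v)\cap D$, for $v\notin D$, are nonempty and pairwise distinct, and $\gL$ again denotes the least size of such a set.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:extremal}}\label{sec:main}

Both theorems rest on a partition of the vertex set into four parts. We first construct this partition and establish its properties.

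\subsection{Useful definitions and lemmas}

We use the following form of Bondy's theorem. We recall its standard proof, since we also need the case of equality.

\begin{lem}[Bondy~\cite{Bondy}]\label{lem:bondy}
Let $\cF$ be a family of $k$ distinct nonempty subsets of a finite set $S$. Let $B\subseteq S$ be inclusion-minimal such that the sets $F\cap B$, for $F\in\cF$, are nonempty and pairwise distinct. Then $|B|\le k$, and each element of $B$ lies in a member of $\cF$. If $|B|=k$, then there is a bijection $F\mapsto b_F$ from $\cF$ to $B$ with $b_F\in F$ for all $F\in\cF$.
\end{lem}
\begin{proof}
Take as nodes the empty set and the $k$ sets $F\cap B$. By minimality, for each $b\in B$ there are two nodes with symmetric difference $\{b\}$. In particular, $b$ lies in a member of $\cF$. For each $b$, join one such pair by an edge labeled $b$. Along a cycle every label would occur an even number of times, so the resulting graph is a forest and $|B|\le k$. If $|B|=k$, then it is a tree, which we root at the empty set. Each node equals the set of labels on its path to the root, so we may take for $b_F$ the label of the edge joining $F\cap B$ to its parent.
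\end{proof}

The next observation is implicit in~\cite{FH}.

\begin{lem}\label{lem:max}
If $G$ has order $n$ and no isolated vertex, then $\gLT(G)=n-\max k(S)$, where the maximum is over all TD-sets $S$ of $G$.
\end{lem}
\begin{proof}
If $S$ is a TD-set, then deleting from $V$ one vertex of each $S$-class leaves an LTD-set of size $n-k(S)$. Conversely, an LTD-set $D$ satisfies $|D|=n-k(D)$.
\end{proof}

\noindent\textbf{Definition of the sets $S$, $A$, $B$, $X$ and $T$.}
For the rest of this subsection, $G$ is a connected twin-free graph of order $n\ge2$. Since $K_2$ has twins, $n\ge 3$. Choose a TD-set $S$ of $G$ such that
\begin{itemize}
\item[(i)] $k(S)$ is as large as possible;
\item[(ii)] subject to (i), $|S|$ is as small as possible;
\item[(iii)] subject to (i) and (ii), $G[S]$ has as many edges as possible.
\end{itemize}
Rule (iii) is a familiar way of producing private neighbors; see~\cite{BC,Henning}. Put $k=k(S)$. From now on, a \emph{class} means an $S$-class, and a class is \emph{large} if it has at least two vertices.

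Apply Lemma~\ref{lem:bondy} to the $S$-traces of the $k$ classes. We obtain a set $B\subseteq S$ with $|B|\le k$ such that the $B$-traces of the classes are nonempty and pairwise distinct, and each vertex of $B$ is adjacent to all vertices of some class. Let $A=S\setminus B$, let $T$ be the union of the large classes, and let $X$ be the union of the classes of size~$1$. The sets $A$, $B$, $X$ and $T$ partition $V$.

\medskip
\noindent\textbf{Definition of a private neighbor.}
A \emph{private neighbor} of a vertex $a\in A$ is a vertex $s\in S$ with $N(s)\cap S=\{a\}$. Every vertex outside $S$ has a neighbor in $B$. Hence the private neighbors of $a$ are the only vertices of $G$ without a neighbor in $S-a$.

\begin{lem}\label{lem:stable}
Let $Z$ be a TD-set such that $B\subseteq Z$ and every class has a vertex outside $Z$. Then $k(Z)=k$, every vertex outside $Z$ has the $B$-trace of some class, and any two vertices outside $Z$ with the same $B$-trace have the same $Z$-trace.
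\end{lem}
\begin{proof}
The classes provide $k$ vertices outside $Z$ with distinct $B$-traces, and hence with distinct $Z$-traces. By (i) we have $k(Z)\le k$, so every vertex outside $Z$ has the same $Z$-trace as one of these $k$ vertices. All three statements follow.
\end{proof}

\begin{lem}\label{lem:private}
Every vertex of $A$ has a private neighbor, and all its private neighbors lie in $B$. In particular, $B$ is a dominating set of $G$, and the vertices of $A$ have distinct $B$-traces.
\end{lem}
\begin{proof}
Let $a\in A$. If $a$ has no private neighbor, then $S-a$ is a TD-set, and $k(S-a)=k$ by Lemma~\ref{lem:stable}. This contradicts (ii).

Suppose that $a$ has a private neighbor $a'\in A$. Then $a'$ also has a private neighbor, which can only be $a$. Thus $\{a,a'\}$ induces a component of $G[S]$. Since $G$ is connected and $n\ge3$, we may assume by symmetry that $a$ has a neighbor $x\notin S$. Let $S'=S-a'+x$. The only private neighbor of $a'$ is adjacent to $x$, so $S'$ is a TD-set.

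At least $k-1$ classes have a vertex outside $S'$, and their $B$-traces are distinct and nonempty. The vertex $a'$ is also outside $S'$, and its $B$-trace is empty. Hence $k(S')\ge k$, while $|S'|=|S|$. In passing from $G[S]$ to $G[S']$ we lose only the edge $aa'$, and we gain the edge $ax$ and at least one edge from $x$ to $B$. This contradicts the choice of $S$.
\end{proof}

The following lemma is the heart of the proof.

\begin{lem}\label{lem:locating}
The set $B\cup X$ is a locating set of $G$.
\end{lem}
\begin{proof}
We first note that
\begin{equation}\label{eq:class}
\text{no vertex $w\in S\cup T$ separates two vertices of the same class.}
\end{equation}
For $w\in S$ this is the definition of a class. For $w\in T$ it follows from Lemma~\ref{lem:stable} with $Z=S+w$.

Consider two vertices of $A\cup T$ with the same $B$-trace. Since $G$ is twin-free, some vertex $w$ separates them, and it suffices to show that $w\in X$. If both vertices lie in $T$, then they lie in the same class and we are done by~\eqref{eq:class}. By Lemma~\ref{lem:private}, they do not both lie in $A$. So we may assume that they are a vertex $a\in A$ and a vertex $q$ of a large class $C$.

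The private neighbors of $a$ lie in $B$, so they are all adjacent to $q$. Therefore $S'=S-a+q$ is a TD-set. Suppose for a contradiction that $w\in S\cup T$, and recall that $w\notin\{a,q\}$.

Assume first that $w\notin C$, and choose $r\in C-q$. The TD-set $Z=S'+w$ contains $B$, is disjoint from $X$, and contains at most one vertex of each large class. The vertices $a$ and $r$ lie outside $Z$ and have the same $B$-trace. By Lemma~\ref{lem:stable}, the vertex $w$ does not separate $a$ and $r$. By~\eqref{eq:class}, it does not separate $r$ and $q$. Hence it does not separate $a$ and $q$, a contradiction.

Assume now that $w\in C$. The vertices $a$ and $w$ lie outside $S'$ and have the same $B$-trace, so they have the same $S'$-trace by Lemma~\ref{lem:stable}. As $q\in S'$, we have $wq\in E$ if and only if $aq\in E$. As $a\in S$ and $q,w\in C$, we have $aq\in E$ if and only if $aw\in E$. So again $w$ does not separate $a$ and $q$, a contradiction.
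\end{proof}

\subsection{Proof of the main result}

We restate the main theorem before proving it.

\begin{unnumbered}{Theorem~\ref{thm:main}}
If $G$ is a twin-free graph of order $n$ without isolated vertices, then $\gLT(G)\le\frac23 n$.
\end{unnumbered}
\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Every component of $G$ is twin-free, and a union of LTD-sets of the components is an LTD-set of $G$. We may therefore assume that $G$ is connected and use the notation above. By Lemma~\ref{lem:max}, we have $k=n-\gLT(G)$.

Let $R$ consist of one vertex from each class, and let $D=B\cup R$. Since $X\subseteq R$, the set $D$ is locating by Lemma~\ref{lem:locating}. Each vertex outside $B$ has a neighbor in $B$ by Lemma~\ref{lem:private}. Each vertex of $B$ is adjacent to a whole class, and so has a neighbor in $R$. Thus $D$ is an LTD-set, and
\begin{equation}\label{eq:main}
\gLT(G)\le |B|+|R|\le 2k=2\bigl(n-\gLT(G)\bigr).
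\end{equation}
Hence $\gLT(G)\le\frac23n$.
\end{proof}

In the proofs of Lemmas~\ref{lem:private} and~\ref{lem:locating}, the set $S$ is compared only with TD-sets that differ from it in at most three vertices. These lemmas therefore hold as soon as no such change increases the triple $(k(S),-|S|,|E(G[S])|)$ lexicographically. Starting from $S=V$, we reach such a set after $O(n^4)$ improvements. The LTD-sets $V\setminus R$ and $B\cup R$ then have sizes $n-k(S)$ and at most $2k(S)$. Taking the smaller one, we obtain an LTD-set of size at most $\frac23n$ in polynomial time.

\subsection{Tight examples}

We now examine the case of equality in~\eqref{eq:main}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:extremal}}]
We have $\gt(C_6)=4$. In a $2$-corona, a TD-set contains the middle vertex of every pendant path together with a neighbor of that vertex. So the graphs in the statement satisfy $\gLT(G)\ge\gt(G)\ge\frac23n$, and equality holds by Theorem~\ref{thm:main}.

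Conversely, let $G$ be a connected twin-free graph with $\gLT(G)=\frac23n$, and keep the notation above. Equality in~\eqref{eq:main} gives
\[
n=3k,\qquad \gLT(G)=2k,\qquad |B|=k.
\]
In particular, \emph{$G$ has no LTD-set of size $2k-1$}. By Lemma~\ref{lem:bondy}, there is a bijection $C\mapsto b_C$ from the classes to $B$ such that $b_C$ is adjacent to all vertices of $C$. For $x\in X$ we write $b_x$ instead of $b_{\{x\}}$.

Partition $A\cup T$ into \emph{groups}, two vertices being in the same group if they have the same $B$-trace. A group contains at most one class and, by Lemma~\ref{lem:private}, at most one vertex of $A$. For a large class $C$, let $P_C$ be the group containing $C$. Every other group consists of a single vertex of $A$, and we denote the set of these vertices by $A_1$.

A \emph{selector} is a set $Y$ consisting of one vertex $y_C\in P_C$ for each large class $C$. Given a selector $Y$, let
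\[
D_Y=B\cup X\cup Y.
\]
This set has size $2k$. Each vertex of $B$ has a designated neighbor in $D_Y$, which we call its \emph{mate}: the mate of $b_x$ is $x$, and the mate of $b_C$ is $y_C$ when $C$ is large. By Lemmas~\ref{lem:private} and~\ref{lem:locating},
\begin{equation}\label{eq:criterion}
\text{a set $D\supseteq B\cup X$ is an LTD-set if every vertex of $B$ has a neighbor in $D$.}
\end{equation}

\begin{clm}\label{clm:large}
If $C$ is a large class, then $N(b_C)\subseteq P_C\cup A_1$.
\end{clm}
\noindent\emph{Proof of Claim~\ref{clm:large}.}
Let $Y$ be a selector. The set $D_Y-y_C$ has size $2k-1$ and contains the mate of every vertex of $B-b_C$. By~\eqref{eq:criterion}, it contains no neighbor of $b_C$. Thus $b_C$ has no neighbor in $B\cup X$. For every other large class $C'$, the vertex $b_C$ is not adjacent to $y_{C'}$, and hence has no neighbor in $P_{C'}$.~\smallqed

\begin{clm}\label{clm:tags}
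Each $a\in A_1$ has a private neighbor $p(a)\in\{b_x : x\in X\}$ such that, for every large class $C$, one of $p(a)$ and $b_C$ separates $a$ from all vertices of $P_C$.
\end{clm}
\noindent\emph{Proof of Claim~\ref{clm:tags}.}
If $a$ is not adjacent to $b_C$, then $b_C$ separates $a$ from $P_C$. So if $a$ is adjacent to no $b_C$ with $C$ large, then any private neighbor of $a$ will do.

Suppose that $a$ is adjacent to $b_C$ for a large class $C$. This class is unique: if $C'$ were another one, then for any selector $Y$ the set $D_Y+a-y_C-y_{C'}$ would be an LTD-set of size $2k-1$ by~\eqref{eq:criterion}. Let $q\in C$, and suppose that $q$ is adjacent to every private neighbor of $a$. Then $S-a+q$ is a TD-set, so $a$ has the $B$-trace of some class by Lemma~\ref{lem:stable}. This trace contains $b_C$, so the class is $C$ by Claim~\ref{clm:large}. But then $a\in P_C$, contrary to $a\in A_1$.

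Hence some private neighbor $p(a)$ of $a$ is not adjacent to $q$. It lies in $B$, so it separates $a$ from all of $P_C$. It differs from $b_C$, and therefore belongs to $\{b_x : x\in X\}$ by the uniqueness of $C$.~\smallqed

\medskip
We call $b_C$ the \emph{tag} of the group $P_C$, and $p(a)$ the \emph{tag} of the group $\{a\}$ for $a\in A_1$. A vertex $x\in X$ is \emph{lonely} if $N(x)\subseteq A_1+b_x$. We shall use the following properties.
\begin{itemize}
\item[(T1)] Distinct groups have distinct tags, and each tag is adjacent to all vertices of its group.
\item[(T2)] No tag has a neighbor in $B$.
\item[(T3)] Any two vertices of $A\cup T$ are separated by the tag of one of their groups, or by a vertex of $X$ that is not lonely.
\item[(T4)] If $x\in X$ is not lonely, then there is a selector $Y$ such that $x$ has a neighbor in $D_Y-b_x$. Such a neighbor is not a lonely vertex.
\end{itemize}
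Indeed, (T1), (T2) and the case of distinct groups in (T3) follow from Claims~\ref{clm:large} and~\ref{clm:tags} and the definition of a private neighbor. Two vertices of the same group $P_C$ are separated by a vertex of $X$ by Lemma~\ref{lem:locating}, and a lonely vertex has no neighbor in $P_C$. For (T4), the vertex $x$ has a neighbor in $B-b_x$, in $X$, or in some $P_C$, and in the last case we take that neighbor as $y_C$. Finally, a lonely vertex has no neighbor in $X$.

\begin{clm}\label{clm:alltags}
Every vertex of $B$ is a tag.
\end{clm}
\noindent\emph{Proof of Claim~\ref{clm:alltags}.}
Otherwise there is a vertex $x\in X$ such that $b_x$ is not a tag.

Suppose that $x$ is not lonely. Choose $Y$ as in (T4) and consider $D_Y-b_x$. This set contains all mates, all tags, all vertices $b_{x'}$ with $x'\in X-x$, and a neighbor of $x$. So it is a TD-set. The vertices outside it are $b_x$ and some vertices of $A\cup T$. The latter are separated from one another by (T3), and from $b_x$ by (T1) and (T2). Thus $D_Y-b_x$ is an LTD-set of size $2k-1$, a contradiction.

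Hence $x$ is lonely, and so it is adjacent to no tag. For any selector $Y$, the set $D_Y-x$ is then locating by (T1) and (T3), so it cannot be a TD-set. It contains the dominating set $B$ and the mates of all vertices of $B-b_x$. Therefore it contains no neighbor of $b_x$, which means that $N(b_x)\subseteq A_1+x$. Since $b_x$ has a neighbor in $S$, it is adjacent to some $a\in A_1$. Write $p(a)=b_w$, where $w\in X-x$.

If $w$ is lonely, let $z=w$ and let $Y$ be any selector. Otherwise let $z=b_w$, and choose $Y$ by applying (T4) to $w$. In both cases put
\[
D=D_Y+a-x-z,
\]
a set of size $2k-1$. We show that $D$ is an LTD-set.

The vertices $b_x$ and $b_w$ are adjacent to $a$, and all other vertices of $B$ have their mates in $D$. The vertex $a$ is adjacent to $b_x\in D$, and every other vertex of $A\cup T$ has its tag in $D$. Each $x'\in X$ has its neighbor $b_{x'}$ in $D$, unless $x'=w$ and $z=b_w$. In that case (T4) provides a neighbor of $w$ in $D_Y-b_w$ other than $x$. So $D$ is a TD-set.

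The vertices outside $D$ are $x$, $z$ and some vertices of $(A\cup T)-a$. The set $D$ contains the tags of all groups other than $\{a\}$, and all vertices of $X$ that are not lonely. By (T3), it separates any two vertices of $(A\cup T)\setminus D$. Neither $x$ nor $z$ is adjacent to a tag other than $b_w$, so by (T1) both are separated from every vertex of $(A\cup T)\setminus D$. Finally, $b_x$ is adjacent to $x$ but not to $z$. Thus $D$ is an LTD-set, a contradiction.~\smallqed

\begin{clm}\label{clm:paths}
The set $B$ is independent. Moreover, $V$ can be partitioned into $k$ paths $L_i=u_ib_iv_i$, $i\in[k]$, not necessarily induced, such that $B=\{b_1,\dots,b_k\}$ and ends of different paths have different $B$-traces.
\end{clm}
\noindent\emph{Proof of Claim~\ref{clm:paths}.}
By Claim~\ref{clm:alltags}, (T1) and (T2), the set $B$ is independent and there are exactly $k$ groups. Let $h$ be the number of large classes. Then $|X|=k-h$, so the groups contain $3k-k-(k-h)=k+h$ vertices in total. It follows that each of the $h$ groups $P_C$ has exactly two vertices. Hence $P_C=C$ for each large class $C$, we have $A_1=A$, and $p$ is a bijection from $A$ to $\{b_x:x\in X\}$.

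Take the path $c\,b_C\,c'$ for each large class $C=\{c,c'\}$, and the path $a\,b_x\,x$ whenever $p(a)=b_x$. These paths partition $V$. Two ends of different paths lie in different classes or in different groups, unless they are a vertex $a\in A$ and a vertex $x\in X$. In that case $b_x$ is a private neighbor of a vertex of $A-a$, and so it separates $a$ and $x$.~\smallqed

\medskip
The rest of the proof uses only the structure in Claim~\ref{clm:paths}. We are free to renumber the paths, and to exchange the names of the two ends of any path.

\begin{clm}\label{clm:degree}
Every vertex of $B$ has degree~$2$.
\end{clm}
\noindent\emph{Proof of Claim~\ref{clm:degree}.}
We first show the following.
\begin{itemize}
\item[$(\ast)$] If $b_i$ is adjacent to an end $w$ of $L_j$, where $j\ne i$, then the other end $w'$ of $L_j$ is the unique vertex that separates $u_i$ and $v_i$.
\end{itemize}
Let $z$ be any vertex separating $u_i$ and $v_i$. Such a vertex exists, and it is not on $L_i$. If $z\neq w'$, then we can add to $B$ one end of each path other than $L_i$ so that the resulting set contains both $w$ and $z$. By Claim~\ref{clm:paths}, this is an LTD-set of size $2k-1$. This contradiction proves $(\ast)$.

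Suppose that the claim fails. As $B$ is independent, we may assume that $b_1u_2\in E$. By $(\ast)$, the unique vertex separating $u_1$ and $v_1$ is $v_2$, and we may assume that $u_1v_2\in E$. We have $b_1v_2\notin E$, since otherwise $(\ast)$ would show that $u_2$ separates $u_1$ and $v_1$ as well. So $b_1$ separates $u_2$ and $v_2$. Since $b_1$ is not an end of a path, $(\ast)$ implies that $b_2$ has degree~$2$.

For each $i\ge3$ we can name the ends of $L_i$ so that $b_i$ or $u_2$ separates $v_i$ from $v_2$. Indeed, $b_i$ does so if $b_iv_2\notin E$. If $b_iv_2\in E$, then $u_2$ separates the two ends of $L_i$ by $(\ast)$, and hence separates one of them from $v_2$. Now let
\[
D=(B-b_2)\cup\{u_1,\dots,u_k\}.
\]
This is a TD-set, because $b_1u_2$ and $u_1v_2$ are edges. The vertices outside $D$ are $b_2,v_1,\dots,v_k$. The vertices $v_i$ with $i\ne2$ have distinct $B$-traces and are not adjacent to $b_2$, so $D$ separates them from one another. Each of them is separated from $b_2$ by $b_i$. Finally, $v_2$ is separated from $b_2$ by $u_1$, from $v_1$ by $b_1$, and from $v_i$ with $i\geq3$ by $b_i$ or $u_2$. Hence $D$ is an LTD-set of size $2k-1$, a contradiction.~\smallqed

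\medskip
If every path $L_i$ has an end of degree~$1$, then by Claim~\ref{clm:degree} the graph $G$ is the $2$-corona of the subgraph induced by the other ends. This subgraph is connected, and it has order at least~$2$ since the path on three vertices has twins. We may therefore assume that $u_1$ and $v_1$ both have degree at least~$2$. Each of them has a neighbor outside $L_1$, since otherwise it would be a twin of $b_1$.

Let $w$ and $w'$ be any neighbors outside $L_1$ of $u_1$ and $v_1$, respectively. By Claim~\ref{clm:degree}, both are ends of paths. Suppose that they are not the two distinct ends of one path. Then we may assume that $w,w'\in\{u_2,\dots,u_k\}$, and so
\[
D=(B-b_1)\cup\{v_1,u_2,\dots,u_k\}
\]
is a TD-set. For $i\ge2$, the vertex $b_i$ separates $v_i$ from all other vertices outside $D$, and $w$ separates the remaining pair $u_1,b_1$. Thus $D$ is an LTD-set of size $2k-1$, a contradiction.

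Consequently, for every choice of $w$ and $w'$, these vertices are the two ends of one path. It follows that each of $u_1$ and $v_1$ has exactly one neighbor outside $L_1$, say $u_2$ and $v_2$, respectively. The same argument now applies to $L_2$. Since $G$ is connected, it consists of the $6$-cycle $u_1b_1v_1v_2b_2u_2u_1$ and possibly the chords $u_1v_1$ and $u_2v_2$. If a chord is present, say $u_1v_1$, then $\{u_1,v_1,u_2\}$ is an LTD-set of size $3=2k-1$. Hence $G$ is the $6$-cycle.
\end{proof}

\subsection{Graphs of minimum degree three}

Every graph of order $n$ and minimum degree at least~$3$ satisfies $\gt(G)\le\frac n2$~\cite{Arch}. Henning and L\"owenstein~\cite{HL} conjectured that $\gLT(G)\le\frac n2$ for every connected cubic graph other than $K_4$ and $K_{3,3}$. In view of Theorem~\ref{thm:main}, one might expect the same bound for all twin-free graphs of minimum degree at least~$3$; the role of the minimum degree is discussed in~\cite{FH}. This expectation is false.

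\begin{prop}\label{prop:delta3}
For every $m\ge1$, there is a connected twin-free graph $G_m$ of order $n=7m$ and minimum degree~$3$ with $\gLT(G_m)\ge\frac47n-1$.
\end{prop}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=0.9,v/.style={circle,draw,inner sep=0pt,minimum size=5pt}]
\node[v,label=above:$z$] (z) at (0,1) {};
\node[v,fill,label=above:$s$] (s) at (-1.1,0.3) {};
\node[v,fill,label=above:$t$] (t) at (1.1,0.3) {};
\node[v,label=below:$x$] (x) at (-0.65,-0.8) {};
\node[v,label=below:$y$] (y) at (0.65,-0.8) {};
\node[v,label=above:$s'$] (s1) at (-2.4,0.3) {};
\node[v,label=above:$t'$] (t1) at (2.4,0.3) {};
\draw (s1)--(s)--(x)--(y)--(t)--(t1) (s)--(z)--(t);
\end{tikzpicture}
\caption{The graph $F$. The white vertices are those placed in $M$.}
\label{fig:F}
\end{figure}

\begin{proof}
Let $F$ be the $5$-cycle $sxytzs$ with two pendant edges $ss'$ and $tt'$ (Figure~\ref{fig:F}). Let $H$ be the disjoint union of $m$ copies of $F$, and let $M$ be the set of the $5m$ vertices of degree at most~$2$ in $H$. Form $G_m$ from $H$ by replacing $H[M]$ with its complement.

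The graph $G_m$ is connected. The vertices outside $M$ keep their neighborhoods and have degree~$3$, while those in $M$ have degree at least $5m-1\ge4$. A vertex separates two vertices of $M$ in $G_m$ if and only if it does so in $H$, and the same holds for two vertices outside $M$. Since $H$ is twin-free and twins have equal degrees, $G_m$ is twin-free.

Let $D$ be an LTD-set of $G_m$. From now on, neighbors and traces are taken in $H$. Every vertex outside $M$ has a neighbor in $D$, and the vertices of $M\setminus D$ have distinct $D$-traces. After adding at most one vertex to $D$, we may assume that these traces are also nonempty. It suffices to show that every copy of $F$ now contains at least four vertices of $D$.

Suppose that some copy contains at most three. The set $D$ meets both $\{s,s'\}$ and $\{t,t'\}$. If $z\in D$, then $D$ contains exactly one vertex of each of these pairs, and $x,y\notin D$. The trace of $x$ is nonempty, so $s\in D$. Then $x$ and $s'$ both have trace $\{s\}$, a contradiction.

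So $z\notin D$, and by symmetry we may assume that $s\in D$. As $s$ has a neighbor in $D$, the vertices of $D$ in this copy are $s$, one of $s'$ and $x$, and one of $t$ and $t'$. As $t$ has a neighbor in $D$, the last of these is $t'$. As the trace of $y$ is nonempty, the second is $x$. Then $z$ and $s'$ both have trace $\{s\}$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:digraph}}\label{sec:digraph}

In a digraph, a vertex $w\notin\{u,v\}$ \emph{separates} $u$ and $v$ if it is an in-neighbor of exactly one of them. The new difficulty is that a twin-free digraph may have two vertices that no vertex separates. Such vertices are joined by exactly one arc, and are called quasi-twins in~\cite{FHP}. Claim~\ref{clm:cells} below is essentially from that paper. We control the number of these pairs by changing the rule used to choose $S$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:digraph}}]
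Let $V$ be the vertex set of $G$, and let $\sigma$ be its number of sources. Two sources would be twins, so $\sigma\le1$. We prove that $\gL(G)\le(2n+\sigma)/3$.

Add to $G$ an isolated vertex $z\notin V$. For $S\subseteq V$, partition $(V+z)\setminus S$ into \emph{$S$-classes} according to the traces $N^-(v)\cap S$. The class of $z$ consists of the vertices with empty trace. Let $k(S)$ be the number of $S$-classes not containing $z$, and let $h(S)$ be the number of those classes that have at least two vertices.

Choose $S\subseteq V$ with $k(S)$ maximum, subject to this with $h(S)$ maximum, and subject to both with $|S|$ minimum. Put $k=k(S)$ and $h=h(S)$. Deleting from $V$ one vertex of each $S$-class not containing $z$ leaves a locating-dominating set of $G$. Hence $\gL(G)\le n-k$, and it suffices to prove that $n\le3k+\sigma$.

By Lemma~\ref{lem:bondy}, there is a set $B\subseteq S$ with $|B|\le k$ such that the $k$ classes not containing $z$ lie in distinct $B$-classes not containing $z$. Then $k(B)\ge k$ and $h(B)\ge h$. By the choice of $S$ we have $B=S$, and so $|S|\le k$.

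Let $X$ be the set of vertices of $V$ that form $S$-classes of size~$1$, so that $|X|=k-h$. Let $T=(V+z)\setminus(S\cup X)$. This set is the union of $h+1$ of the $S$-classes, one of which contains $z$. We call the $(S\cup X)$-classes \emph{cells}. They form a finer partition of $T$.

\begin{clm}\label{clm:cells}
Each cell contains at most two vertices of $V$, and the cell of $z$ contains at most $\sigma$ vertices of $V$.
\end{clm}
\noindent\emph{Proof of Claim~\ref{clm:cells}.}
Suppose that a vertex $w\in T$ separates two vertices of the same $S$-class. Then $w\ne z$, and the class of $w$ has at least two vertices. When $w$ is added to $S$, no class disappears and some class splits. Thus $k(S+w)>k$, a contradiction. It follows that no vertex at all separates two vertices of the same cell.

Since $G$ is twin-free, any two vertices of $V$ in the same cell are therefore joined by exactly one arc. Three such vertices would induce a tournament. But every tournament on three vertices has a vertex of out-degree~$1$, which separates the other two. This proves the first statement. If $v\in V$ lies in the cell of $z$, then $v$ is a source, because an in-neighbor of $v$ would separate $v$ and $z$.~\smallqed

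\medskip
Let $c=k(S\cup X)$ be the number of cells not containing $z$, and let $p=h(S\cup X)$ be the number of those that have two vertices. By the choice of $S$, we have $c\le k$.

\begin{clm}\label{clm:pairs}
We have $p\le h$.
\end{clm}
\noindent\emph{Proof of Claim~\ref{clm:pairs}.}
The traces on $S$ divide $T$ into $h+1$ parts, and the traces on $S\cup X$ divide it into $c+1$ parts. Add vertices of $X$ to $S$ one at a time, always choosing a vertex that strictly refines the current partition of $T$, until the cells are reached. The set $X'$ of added vertices satisfies $|X'|\le c-h$. The $(S\cup X')$-classes are the cells and the single vertices of $X\setminus X'$. Therefore
\[
k(S\cup X')=c+|X|-|X'|\ge c+(k-h)-(c-h)=k,
\]
while $h(S\cup X')=p$. The claim now follows from the choice of $S$.~\smallqed

\medskip
By Claims~\ref{clm:cells} and~\ref{clm:pairs},
\[
n\le |S|+|X|+c+p+\sigma\le k+(k-h)+k+h+\sigma=3k+\sigma,
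\]
as required.

To see that the bounds are attained, take $m$ disjoint directed triangles and $\sigma\in\{0,1\}$ isolated vertices. This digraph is twin-free and has order $n=3m+\sigma$. Every dominating set has at least $2m+\sigma=(2n+\sigma)/3$ vertices.
\end{proof}

\section{Conclusion}

The following problems are left open by our results.

\medskip
\noindent\textbf{Problem~1.} For $d\ge1$, let $c_d$ be the least constant such that $\gLT(G)\le c_d\,n$ for every twin-free graph $G$ of order $n$ and minimum degree at least $d$. Theorems~\ref{thm:main} and~\ref{thm:extremal} give $c_1=c_2=\frac23$, and Proposition~\ref{prop:delta3} gives $c_3\ge\frac47$. Is $c_3=\frac47$? Is $c_d\le\frac12$ for some $d$?

\medskip
\noindent\textbf{Problem~2.} Settle the conjecture of Henning and L\"owenstein~\cite{HL} on cubic graphs, which is also recalled in~\cite[Problem~3]{cubic}. By Proposition~\ref{prop:delta3}, a proof must make use of the upper bound on the degrees, even in the twin-free case.

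\medskip
\noindent\textbf{Problem~3.} Find all twin-free digraphs that attain one of the two bounds in Theorem~\ref{thm:digraph}.

\end{document}
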